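\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbf{R}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Azero}{{\bf (A0)}}
\newcommand{\Aone}{{\bf (A1)}}
\newcommand{\Atwo}{{\bf (A2)}}
\newcommand{\Athreew}{{\bf (A3w)}}
\newcommand{\Athrees}{{\bf (A3s)}}
\newcommand{\CCw}{{\bf (B3w)}}
\newcommand{\CCs}{{\bf (B3s)}}

\begin{document}

\title[Cross-curvature by comparison of paths]
{The cross-curvature of mechanical actions by comparison of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and McCann expressed the cross-curvature of a mechanical action through Jacobi fields. They deduced that it vanishes for the harmonic oscillator, and that suitable gentle potentials yield costs satisfying the condition \Athrees\ of Ma, Trudinger and Wang. We give simpler proofs. The Jacobi field formula follows from changing a least action path on a short initial interval, with no use of the form of the equation of motion and no integration by parts. The perturbation theorem follows from comparing the path with a straight segment, with no use of Jacobi fields.
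\end{abstract}

\maketitle

\section{Introduction}

Given probability measures $\mu$ and $\nu$ on a manifold $M$ and a cost function $c$ on $M\times M$, the optimal transportation problem asks for a map $\varphi$ which carries $\mu$ to $\nu$ and makes
\[
\int_M c(x,\varphi(x))\,d\mu(x)
\]
as small as possible. Ma, Trudinger and Wang \cite{MaTrWa} found a sign condition on a fourth order expression in $c$ which leads to smoothness of such maps. Loeper \cite{Lo} showed that its weak form is necessary for continuity, and Kim and McCann \cite{KiMc} identified the expression as a curvature. We call it the cross-curvature and denote it by $\mathcal C$; definitions are collected in Section \ref{background}.

Lee and McCann \cite{LeMc} studied this curvature when $M$ is Riemannian, $V$ is a smooth potential, $L(x,v)=\frac12|v|^2-V(x)$, and
\begin{equation}\label{cost}
c(x,y)=\inf_{\gamma(0)=x,\ \gamma(1)=y}\mathcal A(\gamma),
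\qquad \mathcal A(\gamma)=\int_0^1L(\gamma,\dot\gamma)\,dt .
\end{equation}
(A duration $T\neq1$ reduces to this one by rescaling time and replacing $V$ by $T^2V$.) Their central result, Theorem \ref{cross} below, is the formula
\begin{equation}\label{formula}
\mathcal C_x(u,v,w)=\frac32\,\partial_s^2\big\langle u,\mathcal J^c(\exp^c(x,v+sw),u)\big\rangle\Big|_{s=0}.
\end{equation}
Here $\mathcal J^c(y,u)$ is the initial derivative of the Jacobi field which equals $u$ at $x$ and vanishes at $y$. From \eqref{formula} they derived the next two theorems.

\begin{thm}[The harmonic oscillator has no cross-curvature]\label{eg}
If $M=\Real^n$ and $V(x)=\frac12x\cdot Ax$ for a symmetric matrix $A\le0$, then $\mathcal C\equiv0$.
\end{thm}

\begin{thm}[Gentle potentials which give \Athrees]\label{gentle}
Let $V:\Real^n\to\Real$ be smooth and bounded above, and let $c_\eps$ be the cost \eqref{cost} for the potential $\eps V$. Let $\mathcal U\subset T\Real^n$ be bounded and open. Suppose that for some $C>0$,
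\begin{equation}\label{hyp}
\int_0^1\!\!\int_0^\tau(1-t)\,\big\langle u,\partial_s^2\Hess\,V_{x+t(v+sw)}u\big\rangle\Big|_{s=0}dt\,d\tau\ge C
\end{equation}
whenever $(x,v)\in\mathcal U$ and $u,w$ are orthogonal unit vectors. Then $c_\eps$ satisfies \Athrees\ on the open set $\{(x,x+v)\mid(x,v)\in\mathcal U\}$ for all small $\eps>0$.
\end{thm}

In this note we reprove \eqref{formula} and both theorems, including their more precise versions in \cite{LeMc}. Our theorems are numbered like their counterparts in the arXiv version of that paper, none of whose results we use.

The original proof of \eqref{formula} is a computation with the conserved energy. A related Riemannian formula was found independently by Figalli, Rifford and Villani, as reported in \cite[\S3]{LeMc}. The shortest earlier argument we know is that of Lee and Li \cite[Theorem 3.2 and Lemma 7.1]{LeLi}, for functions of the Riemannian distance. They first find the gradient of the cost, using the geodesic equation and an integration by parts, and then differentiate it. We keep their second step, which is the classical way to compute the Hessian of the squared distance; compare \cite[Chapter 14]{Vi}. Our saving over \cite{LeLi} lies in the first step only. We replace it by a single inequality, obtained by changing the path on a time interval so short that the potential and the curvature of $M$ drop out. The device is old: it is a form of Weierstrass's needle variation, and similar comparison paths are standard in semiconcavity estimates such as those of Fathi and Figalli \cite{FaFi}.

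The saving is larger for Theorem \ref{gentle}. Its proof in \cite{LeMc} needs \eqref{formula}, the Jacobi equation, the linearization of that equation in $\eps$, and the solution of the resulting boundary value problem. Lee's later integral formula \cite[Theorem 3.1]{Le} also passes through \eqref{formula} and the Jacobi equation. We use none of these. Instead we expand the cost itself, as in first order perturbation theory:
\[
c_\eps(x,y)=\tfrac12|x-y|^2-\eps\int_0^1V((1-t)x+ty)\,dt+O(\eps^2).
\]
The left side of \eqref{hyp} is then just a mixed fourth derivative of the integral above. The same argument controls the remainder, and removes the restriction to regular, non-conjugate velocities in \cite[Theorem 5.1]{LeMc}. For perturbations which depend only on $|x-y|$, a first order criterion appears in \cite[\S6]{LeLi}.

\section{Background: Cross-curvature and Least Action}\label{background}

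We identify vectors with covectors by the metric. The basic conditions on a cost $c$ in an open set $\mathcal O\subset M\times M$ are the following.
\begin{description}
\item[\Azero] $c$ is $C^4$ on $\mathcal O$.
\item[\Aone] For each $x$, the map $y\mapsto-\nabla_xc(x,y)$ is injective on the slice $\{y\mid(x,y)\in\mathcal O\}$.
\item[\Atwo] The differential of this map is everywhere invertible.
\end{description}
The inverse of this map is written $\exp^c(x,\cdot)$.

\begin{defn}[Cross-curvature]
Let $(x,y)\in\mathcal O$, $v=-\nabla_xc(x,y)$ and $u,w\in T_xM$. Put $y(s)=\exp^c(x,v+sw)$, and let $\sigma$ be a curve with $\sigma(0)=x$ and $\dot\sigma(0)=u$. Then
\[
\mathcal C_x(u,v,w)=-\frac32\,\partial_s^2\partial_\tau^2\,c(\sigma(\tau),y(s))\Big|_{s=\tau=0}.
\]
\end{defn}

The acceleration of $\sigma$ contributes $-\langle v+sw,D_\tau\dot\sigma(0)\rangle$ to $\partial_\tau^2c$. This term is affine in $s$, so
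\begin{equation}\label{hessian}
\mathcal C_x(u,v,w)=-\frac32\,\partial_s^2\big\langle u,\Hess_xc(x,y(s))\,u\big\rangle\Big|_{s=0}.
\end{equation}
In particular $\mathcal C$ is homogeneous of degree two in each of $u$ and $w$. The cost satisfies \CCw\ on $\mathcal O$ if $\mathcal C\ge0$, and \CCs\ if $\mathcal C>0$ whenever $u,w\ne0$. The conditions \Athreew\ and \Athrees\ ask the same for orthogonal $u,w$ only.

We turn to the mechanical terms. The infimum in \eqref{cost} is over smooth paths. By approximation, it is unchanged if we admit piecewise smooth paths or, in $\Real^n$, paths with square integrable derivative. Let $t\mapsto\Phi_t(x,v)$ be the \emph{trajectory} with initial position $x$ and velocity $v$, that is, the solution of $D_t\dot\gamma=-\nabla V$.

\begin{defn}[Regular and non-conjugate velocities]
We call $(x,v)$ \emph{regular} if its trajectory exists on $[0,1]$ and is the only path of least action between its endpoints. We call it \emph{non-conjugate} if the differential $d_v\Phi_1$ of $\Phi_1(x,\cdot)$ at $v$ is invertible.
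\end{defn}

A \emph{Jacobi field} is the variation field $J$ of a smooth family of trajectories. It is determined by, and depends linearly on, $J(0)$ and $D_tJ(0)$. If $J(0)=0$, then $J(1)=d_v\Phi_1(D_tJ(0))$. Hence, along a non-conjugate trajectory, $J$ is also determined by $J(0)$ and $J(1)$.

\begin{defn}[Jacobi map]
Let $(x,v)$ be regular and non-conjugate, and let $y=\Phi_1(x,v)$. We set $\mathcal J^c(y,u)=D_tJ(0)$, where $J$ is the Jacobi field along the trajectory with $J(0)=u$ and $J(1)=0$.
\end{defn}

The existence of $J$ will be clear from the next section. In \cite{LeMc} it is also asked not to vanish in $(0,1)$; since the boundary values already determine $J$, this does not affect the value of $\mathcal J^c$.

\section{The Cross-curvature and the Jacobi Map}

Let $\mathcal U\subset TM$ be an open set of regular, non-conjugate velocities, and put $\mathcal O=\{(x,\Phi_1(x,v))\mid(x,v)\in\mathcal U\}$.

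\begin{thm}[The Jacobi map determines the cross-curvature]\label{cross}
The set $\mathcal O$ is open, the cost \eqref{cost} satisfies \Azero--\Atwo\ on it, and $\exp^c=\Phi_1$ on $\mathcal U$. Formula \eqref{formula} holds for all $(x,v)\in\mathcal U$ and $u,w\in T_xM$.
\end{thm}

\begin{lem}[A short detour]\label{detour}
Let $\gamma$ be a smooth path of least action from $x$ to $y$, with initial velocity $v$. If $c(\cdot,y)$ is differentiable at $x$, then $\nabla_xc(x,y)=-v$.
\end{lem}

\begin{proof}
Work in a chart around $x$ and fix a vector $a$. For small $h>0$, replace $\gamma(t)$ by $\gamma(t)+(h-t)a$ on $[0,h]$. The new path joins $x+ha$ to $y$. On $[0,h]$ both paths stay within $O(h)$ of $x$, and their velocities are $v+O(h)$ and $v-a+O(h)$. Thus
\[
c(x+ha,y)-c(x,y)\le h\big(\tfrac12|v-a|^2-\tfrac12|v|^2\big)+O(h^2).
\]
Letting $h\to0$ gives $\langle\nabla_xc+v,a\rangle\le\frac12|a|^2$. Now take $a=\nabla_xc+v$.
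\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
The map $(x,v)\mapsto(x,\Phi_1(x,v))$ is injective on $\mathcal U$ by regularity, and is a local diffeomorphism by non-conjugacy. So $\mathcal O$ is open, and the least action path from $x$ to $y$ depends smoothly on $(x,y)\in\mathcal O$, as does its action $c(x,y)$. By Lemma \ref{detour} the inverse map is $(x,y)\mapsto(x,-\nabla_xc(x,y))$. This gives \Azero--\Atwo\ and $\exp^c=\Phi_1$.

For $(x,y)\in\mathcal O$, let $\varphi(\cdot,\tau)$ be the least action path from $\exp_x(\tau u)$ to $y$. Its variation field $J$ at $\tau=0$ is a Jacobi field with $J(0)=u$ and $J(1)=0$. Differentiating the identity $\partial_t\varphi(0,\tau)=-\nabla_xc(\exp_x(\tau u),y)$ in $\tau$, we get
\[
\mathcal J^c(y,u)=D_t\partial_\tau\varphi(0,0)=D_\tau\partial_t\varphi(0,0)=-\Hess_xc(x,y)\,u .
\]
Substitution into \eqref{hessian} yields \eqref{formula}.
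\end{proof}

\section{A First Example: the Harmonic Oscillator}

Theorem \ref{eg} holds because the cost is a quadratic form. This is visible in the explicit formula displayed in \cite[\S1]{LeMc}, but the formula is not needed.

\begin{thm}[Quadratic potentials]\label{egdetail}
Let $V(x)=\frac12x\cdot Ax$, where $A$ is symmetric with all eigenvalues less than $\pi^2$. Then $c$ satisfies \Azero--\Atwo\ on $\Real^n\times\Real^n$ and $\mathcal C\equiv0$. In particular \CCw\ and \Athreew\ hold.
\end{thm}

\begin{proof}
If $\ddot\gamma=-A\gamma$ and $\eta\not\equiv0$ vanishes at both endpoints, then
\[
\mathcal A(\gamma+\eta)=\mathcal A(\gamma)+\mathcal A(\eta)>\mathcal A(\gamma).
\]
The equality is an integration by parts. The inequality is obvious for $A\le0$, and follows in general from Wirtinger's inequality $\int_0^1|\dot\eta|^2\ge\pi^2\int_0^1|\eta|^2$. So every $(x,v)$ is regular. The linear map $(x,v)\mapsto(x,\Phi_1(x,v))$ is therefore injective, hence invertible, and Theorem \ref{cross} gives \Azero--\Atwo\ everywhere. Since the least action path is linear in $(x,y)$, its action is quadratic in $(x,y)$. Thus $\Hess_xc$ is constant and \eqref{hessian} vanishes.
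\end{proof}

\section{Gentle Potentials without Jacobi Fields}

This section is independent of the previous two. Let $V:\Real^n\to\Real$ be smooth and bounded above, and let $c_\eps$ and $\Phi^\eps_t$ correspond to the potential $\eps V$. Set
\[
Q_{x,y}(u,w)=\int_0^1t^2(1-t)^2\,D^4V_{(1-t)x+ty}[u,u,w,w]\,dt .
\]
The derivative $\partial_s^2$ in \eqref{hyp} produces a factor $t^2$, and integration in $\tau$ produces a factor $1-t$. So \eqref{hyp} says exactly that $Q_{x,x+v}(u,w)\ge C$. The next theorem contains Theorem \ref{gentle}.

\begin{thm}[Cross-curvature to first order in the potential]\label{precise}\
\begin{enumerate}
\item Let $B\subset\Real^n$ be an open ball. For all small $\eps>0$, the cost $c_\eps$ satisfies \Azero--\Atwo\ on $B\times B$, and its cross-curvature is
\begin{equation}\label{expansion}
\mathcal C_x\big(u,-\nabla_xc_\eps(x,y),w\big)=\tfrac32\,\eps\,Q_{x,y}(u,w)+O(\eps^2),
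\end{equation}
uniformly in $x,y\in B$ and in unit vectors $u,w$.
\item Let $\mathcal U\subset T\Real^n$ be bounded, and suppose \eqref{hyp} holds on $\mathcal U$, with $C>0$, for all orthogonal unit vectors $u,w$. Then there is an open set $\mathcal O$ such that, for all small $\eps>0$, the cost $c_\eps$ satisfies \Athrees\ on $\mathcal O$, and $\mathcal O$ contains both $(x,x+v)$ and $(x,\Phi_1^\eps(x,v))$ for every $(x,v)\in\mathcal U$. If \eqref{hyp} holds for all unit vectors $u,w$, the same is true with \CCs\ in place of \Athrees.
\end{enumerate}
\end{thm}

\begin{lem}[Comparison with the segment]\label{segment}
For each open ball $B$ there are $\eps_0>0$ and a smooth function $F$ on $(-\eps_0,\eps_0)\times B\times B$ such that, for $0\le\eps<\eps_0$,
\begin{gather*}
c_\eps(x,y)=\tfrac12|x-y|^2-\eps F(\eps,x,y),\\
F(0,x,y)=\int_0^1V((1-t)x+ty)\,dt .
\end{gather*}
\end{lem}

\begin{proof}
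Adding a constant to $V$ adds the same constant to $F$, so assume $V\le0$. Write paths as $(1-t)x+ty+\eta(t)$, where $\eta$ lies in the Hilbert space $H^1_0([0,1];\Real^n)$ with $\|\eta\|^2=\int_0^1|\dot\eta|^2$. Since $\int_0^1\dot\eta=0$, the action of such a path is $\frac12|x-y|^2+E(\eta)$, where
\[
E(\eta)=\tfrac12\|\eta\|^2-\eps W(x,y,\eta),\qquad
W=\int_0^1V\big((1-t)x+ty+\eta(t)\big)\,dt .
\]
Because $\sup|\eta|\le\|\eta\|$, we may differentiate under the integral: $W$ is smooth, and each of its derivatives is bounded on bounded sets. Choose $\eps_0$ so that $\eps_0W$, $\eps_0\nabla_\eta W$ and $\eps_0\nabla_\eta^2W$ have norm at most $\frac12$ for $x,y\in B$ and $\|\eta\|\le1$.

For $|\eps|<\eps_0$, the map $\eta\mapsto\eps\nabla_\eta W$ contracts the closed unit ball into its interior. Its fixed point $\eta_*$ is smooth in $(\eps,x,y)$ by the implicit function theorem, since $I-\eps\nabla^2_\eta W$ is invertible. Now $\eta_*$ is a critical point of $E$, and $E$ is convex on the unit ball, so $\eta_*$ minimizes $E$ there. If $\eps\ge0$, then $E\ge\frac12\ge E(0)$ outside the ball, so $\eta_*$ is a global minimizer. Finally, $\eta_*=\eps\nabla_\eta W$ gives $E(\eta_*)=-\eps F$ with
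\[
F=W(x,y,\eta_*)-\tfrac\eps2\|\nabla_\eta W(x,y,\eta_*)\|^2 ,
\]
and $\eta_*=0$ when $\eps=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
(1) Apply Lemma \ref{segment} to a larger concentric ball, so that each derivative of $F$ is bounded on $[0,\eps_0/2]\times B\times B$. The map
\[
y\longmapsto-\nabla_xc_\eps(x,y)=y-x+\eps\nabla_xF(\eps,x,y)
\]
has differential $I+O(\eps)$ on the convex set $B$. This gives \Azero--\Atwo\ for small $\eps$. The map sends $y(s)$ to $v+sw$, and differentiating this relation twice gives $y'(0)=w+O(\eps)$ and $y''(0)=O(\eps)$. Since $\Hess_xc_\eps=I-\eps D_x^2F$, formula \eqref{hessian} becomes
\begin{align*}
\mathcal C_x(u,v,w)&=\tfrac32\,\eps\,\partial_s^2\,D_x^2F(\eps,x,y(s))[u,u]\Big|_{s=0}\\
&=\tfrac32\,\eps\,D_x^2D_y^2F(0,x,y)[u,u,w,w]+O(\eps^2).
\end{align*}
In the integral for $F(0,x,y)$, each $x$-derivative brings out $1-t$ and each $y$-derivative brings out $t$. So the last derivative is $Q_{x,y}(u,w)$.

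(2) By uniform continuity, $Q\ge C/2$ for the relevant $u,w$ on some $\delta$-neighborhood $\mathcal O$ of the bounded set $\{(x,x+v)\mid(x,v)\in\mathcal U\}$. Choose $B$ with $\mathcal O\subset B\times B$. For small $\eps>0$, \eqref{expansion} gives $\mathcal C\ge C\eps/2$ on $\mathcal O$ for these unit vectors, and homogeneity gives \Athrees\ or \CCs. Lastly, $\Phi_1^\eps(x,v)\to x+v$ uniformly on $\mathcal U$ as $\eps\to0$, by continuous dependence of trajectories on $\eps$.
\end{proof}

\section{Radial Potentials}

For completeness we recover the examples of \cite[\S6]{LeMc}. The computation is theirs, carried out without assuming $u\perp w$.

\begin{thm}[Radial potentials which give \Athrees]\label{radial}
Let $V(x)=f(|x|^2/2)$ with $f$ smooth and bounded above, and let $\mathcal U\subset T\Real^n$ be bounded. Suppose that $f''\ge C>0$, $f'''\ge0$ and $f^{(4)}\ge0$ at $|x+tv|^2/2$, for all $(x,v)\in\mathcal U$ and $t\in[0,1]$. Then the conclusion about \Athrees\ in Theorem \ref{precise}(2) holds.
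\end{thm}

\begin{proof}
For unit vectors $u,w$, put $a=\langle z,u\rangle$, $b=\langle z,w\rangle$ and $k=\langle u,w\rangle$. Differentiating $D^2V_z[u,u]=f'+a^2f''$ twice along $w$ gives
\[
D^4V_z[u,u,w,w]=(1+2k^2)f''+(a^2+b^2+4abk)f'''+a^2b^2f^{(4)} .
\]
When $k=0$, this yields $Q_{x,x+v}(u,w)\ge C\int_0^1t^2(1-t)^2dt=C/30$.
\end{proof}

\begin{ex}[The quartic well]
Let $V$ be smooth, bounded above, and equal to $|x|^4/4$ on a ball $B$. Then \eqref{expansion} reads
\[
\mathcal C=\frac{\eps}{10}\big(1+2\langle u,w\rangle^2\big)+O(\eps^2)
\]
on $B\times B$ for unit $u,w$. So for small $\eps>0$ the anharmonic oscillator satisfies \CCs\ there, and in particular \Athrees.
\end{ex}

\end{document}
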